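# Strong Completeness of Coalgebraic Modal Logics via Cantor Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schröder and Pattinson have given a criterion under which a coalgebraic modal logic has a model on its maximally consistent sets, and is therefore strongly complete. We give a short and complete proof of their theorem. In place of finite fragments of the logic we use truth tables, and we pass from infinite binary words to maximally consistent sets by the ordinary Lindenbaum construction. The only inverse limit involved is the one that defines Cantor space. For rank-1 logics with infinitely many atoms that meet the remaining hypotheses, weak preservation of this limit is also necessary for strong completeness.

---

The standard way to satisfy an infinite consistent set of modal formulas is to build a model whose states are the maximally consistent sets [2]. In Kripke semantics, the transition relation of this model can be written down directly. In coalgebraic modal logic [8], which also covers graded, conditional and probabilistic operators, transitions are specified by an arbitrary set functor $T$, and a suitable transition structure need not exist.

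Schröder and Pattinson [10, Thm. 2.5] showed that it does exist if the modal operators are countable in number and separating, the axioms are strongly one-step complete over finite sets, and $T$ weakly preserves inverse limits of surjective $\omega$-cochains of finite sets. Their argument, published as a sketch, stratifies the language into finite fragments and represents the state space as an inverse limit of the maximally consistent sets of these fragments.

We show that the fragments and the representation can both be dispensed with. Once the formulas are enumerated, a set of binary words of length $n$ is a truth table for the first $n$ formulas. Truth tables suffice to produce a successor structure over the space $2^\omega$ of infinite words. An infinite word, in turn, tells the Lindenbaum construction which formulas to try to adopt. This defines a map from $2^\omega$ to the state space, and the required successor structure is an image under this map. The three semantic hypotheses play the same roles as in [10]; the saving lies in the construction to which they are applied.

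## 1. Preliminaries and Notation

We work in the setting of [10]. Let $\Lambda$ be a set of modal operators of finite arity and $P$ a countable set of atoms. *Formulas* are generated from $P$ by $\bot,\neg,\wedge$ and the operators in $\Lambda$. For a set $Z$, let $\mathsf{Prop}(Z)$ consist of the propositional formulas over $Z$, and $\Lambda(Z)$ of the expressions $L(z_1,\dots,z_k)$ with $L\in\Lambda$ of arity $k$ and $z_j\in Z$. We write $\vec z$ for a tuple and apply operations to tuples componentwise.

**Definition 1.1.** A *logic* $\mathcal L=(\Lambda,\mathcal A,\Theta)$ has a set $\mathcal A\subseteq\mathsf{Prop}(\Lambda(\mathsf{Prop}(P)))$ of *rank-1 axioms* and a set $\Theta$ of arbitrary formulas, the *frame conditions*. It is a *rank-1 logic* if $\Theta=\emptyset$.

We write $\vdash\phi$ if $\phi$ follows from $\mathcal A\cup\Theta$ by propositional reasoning, uniform substitution and congruence, and $\phi\equiv\psi$ if $\vdash\phi\leftrightarrow\psi$. Congruence is the rule that $\vec\phi\equiv\vec\psi$ implies $L(\vec\phi)\equiv L(\vec\psi)$. A set of formulas is *consistent* if no finite conjunction of its members is refutable.

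**Definition 1.2.** Let $T:\mathbf{Set}\to\mathbf{Set}$ be a functor. A *structure* over $T$ interprets each $k$-ary $L\in\Lambda$ by maps $[\![L]\!]:\mathcal P(X)^k\to\mathcal P(TX)$, one for every set $X$. These are required to be *natural*: for $f:X\to Y$, $t\in TX$ and $\vec B\in\mathcal P(Y)^k$,
$$Tf(t)\in[\![L]\!](\vec B)\iff t\in[\![L]\!](f^{-1}[\vec B]).$$

A *model* $(C,\gamma,V)$ consists of a coalgebra $\gamma:C\to TC$ and a valuation $V:P\to\mathcal P(C)$. Atoms and connectives are evaluated as usual, and $c\models L(\vec\phi)$ iff $\gamma(c)\in[\![L]\!]([\![\vec\phi]\!])$, where $[\![\phi]\!]=\{c\mid c\models\phi\}$.

An *$\mathcal L$-model* satisfies all substitution instances of $\mathcal A\cup\Theta$ at all states. The logic is *strongly complete* if each consistent set holds at some state of an $\mathcal L$-model.

We fix $\mathcal L$, $T$ and a structure.

**Definition 1.3.** A *one-step formula* over a set $X$ is an element of $\mathsf{Prop}(\Lambda(\mathcal P(X)))$. An element $t\in TX$ *satisfies* $L(\vec B)$ if $t\in[\![L]\!](\vec B)$, and this extends to Boolean combinations.

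For $\psi\in\mathcal A$ and $\tau:P\to\mathcal P(X)$, the one-step formula $\psi\tau$ arises by evaluating the arguments of the modal operators in $\mathcal P(X)$ under $\tau$. The propositional consequences of all these $\psi\tau$ are *one-step derivable*. A set of one-step formulas is *one-step consistent* if no finite conjunction of its members has a one-step derivable negation. The logic is

- *one-step sound* if every $t\in TX$ satisfies all one-step derivable formulas over $X$;
- *separating* if two elements of $TX$ that satisfy the same formulas $L(\vec B)$ are always equal;
- *strongly one-step complete over finite sets* if, for finite $X$, each one-step consistent set over $X$ is satisfied by some $t\in TX$.

One-step soundness is a standing assumption, as in [10]. It ensures that the theorems of a rank-1 logic hold in all models.

## 2. Strong Completeness Via Cantor Space

Let $S$ be the set of maximally consistent sets, and put $\hat\phi=\{\Gamma\in S\mid\phi\in\Gamma\}$. A *quasi-canonical model* is a model $(S,\zeta,V)$ with $V(q)=\hat q$ for $q\in P$, in which $\zeta$ is *coherent*:
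$$\zeta(\Gamma)\in[\![L]\!](\hat\psi_1,\dots,\hat\psi_k)\iff L(\psi_1,\dots,\psi_k)\in\Gamma$$
for all $\Gamma\in S$, all $k$-ary $L\in\Lambda$ and all formulas $\psi_1,\dots,\psi_k$.

**Definition 2.1.** A *surjective $\omega$-cochain* is a sequence of surjections $p_n:X_{n+1}\to X_n$. Its inverse limit $X=\{(x_n)\mid p_n(x_{n+1})=x_n\text{ for all }n\}$ comes with projections $\pi_n:X\to X_n$. A family of elements $t_n\in TX_n$ is *compatible* if $Tp_n(t_{n+1})=t_n$ for all $n$. The functor $T$ *weakly preserves* the limit if each compatible family is *induced* by some $t\in TX$, meaning that $T\pi_n(t)=t_n$ for all $n$.

The *Cantor limit* is the case where $X_n=2^n$ is the set of binary words $w_0\dots w_{n-1}$ and $p_n$ deletes the last digit. Here $X=2^\omega$, and $\pi_n$ takes the prefix of length $n$.

If $\Lambda$ is countable, we can list all formulas as $\phi_0,\phi_1,\dots$. Put $\phi^1=\phi$ and $\phi^0=\neg\phi$. For $w\in2^n$ and $B\subseteq2^n$, define
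$$\chi_w=\bigwedge_{i<n}\phi_i^{w_i},\qquad B^*=\bigvee_{w\in B}\chi_w .$$
Thus $B^*$ is the disjunctive normal form in $\phi_0,\dots,\phi_{n-1}$ with truth table $B$. Boolean combinations of the $\phi_i$ with the same truth table are provably equivalent.

The following lemma records what the textbook proof of Lindenbaum's lemma yields.

**Lemma 2.2.** *Let $\Lambda$ be countable and $\nvdash\bot$. There is a map $\ell:2^\omega\to S$ such that, whenever $i<n$, some $B\subseteq2^n$ satisfies*
$$\ell^{-1}[\hat\phi_i]=\pi_n^{-1}[B]\qquad\text{and}\qquad B^*\equiv\phi_i .$$

*Proof.* Given $x\in2^\omega$, proceed in steps $i=0,1,\dots$. At step $i$, adopt $\phi_i^{x_i}$ if it is consistent with the formulas adopted so far, and adopt $\phi_i^{1-x_i}$ otherwise. Each step preserves consistency and decides $\phi_i$. Hence the set $\ell(x)$ of adopted formulas is maximally consistent, and it contains $\phi_i$ iff step $i$ adopts $\phi_i$.

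Let $i<n$. The first $n$ steps read only $\pi_n(x)$, so $\ell^{-1}[\hat\phi_i]=\pi_n^{-1}[B]$ for some $B\subseteq2^n$. If $\chi_w$ is consistent and $\pi_n(x)=w$, these steps adopt exactly the conjuncts of $\chi_w$, so that $w\in B$ iff $w_i=1$. Therefore $B^*$ and $\{w\in 2^n\mid w_i=1\}^*$ differ only in refutable disjuncts. The latter formula is equivalent to $\phi_i$. ∎

We can now prove the theorem of Schröder and Pattinson.

**Theorem 2.3.** *Let $\Lambda$ be countable, and let $\mathcal L$ be separating and strongly one-step complete over finite sets. Suppose that $T$ weakly preserves inverse limits of surjective $\omega$-cochains of finite sets, or just the Cantor limit. Then $\mathcal L$ has a quasi-canonical model.*

*Proof.* If $S$ is empty, there is nothing to construct. Otherwise take $\ell$ from Lemma 2.2 and fix $\Gamma\in S$.

*Step 1.* For a one-step formula $\alpha$ over $2^n$, let $\alpha^*$ result from replacing each set $B$ by $B^*$. Put $\Phi_n=\{\alpha\mid\alpha^*\in\Gamma\}$.

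Let $\psi\in\mathcal A$ and $\tau:P\to\mathcal P(2^n)$, and let $\sigma$ be the substitution $q\mapsto\tau(q)^*$. Corresponding modal arguments in $(\psi\tau)^*$ and $\psi\sigma$ have the same truth table. By congruence, $(\psi\tau)^*\equiv\psi\sigma$, so $\vdash(\psi\tau)^*$. It follows that $\vdash\alpha^*$ for every one-step derivable $\alpha$. Since $\Gamma$ is consistent, $\Phi_n$ is one-step consistent, and so some $t_n\in T2^n$ satisfies it. As $\Phi_n$ contains each one-step formula or its negation,
$$t_n\in[\![L]\!](\vec B)\iff L(\vec B^{\,*})\in\Gamma\tag{1}$$
for all $L\in\Lambda$ and all tuples $\vec B$ of subsets of $2^n$.

*Step 2.* By truth tables, $(p_n^{-1}[B])^*\equiv B^*$. Naturality, (1) for $n+1$, and congruence therefore show that $Tp_n(t_{n+1})$ has property (1) as well. By separation it equals $t_n$. So the family $(t_n)$ is compatible, and is induced by some $t\in T2^\omega$. Define
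$$\zeta(\Gamma)=T\ell(t).$$

*Step 3.* Given $L(\psi_1,\dots,\psi_k)$, choose $n$ so that all $\psi_j$ occur among $\phi_0,\dots,\phi_{n-1}$. Lemma 2.2 provides $B_j\subseteq2^n$ with $\ell^{-1}[\hat\psi_j]=\pi_n^{-1}[B_j]$ and $B_j^*\equiv\psi_j$. Then
$$\begin{aligned}
\zeta(\Gamma)\in[\![L]\!](\hat\psi_1,\dots,\hat\psi_k)
&\iff t\in[\![L]\!](\pi_n^{-1}[\vec B])&&\text{(naturality)}\\
&\iff t_n\in[\![L]\!](\vec B)&&\text{(naturality)}\\
&\iff L(\vec B^{\,*})\in\Gamma&&\text{(by (1))}\\
&\iff L(\psi_1,\dots,\psi_k)\in\Gamma&&\text{(congruence).}
\end{aligned}$$
Hence $\zeta$ is coherent. ∎

**Corollary 2.4.** *A logic satisfying the hypotheses of Theorem 2.3 is strongly complete.*

*Proof.* In a quasi-canonical model, $[\![\phi]\!]=\hat\phi$ by induction on $\phi$; the modal case is coherence. Every $\Gamma\in S$ contains all theorems, so this is an $\mathcal L$-model. By Lindenbaum's lemma, each consistent set is contained in some $\Gamma\in S$, and it holds there. ∎

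**Remark 2.5.** We owe to [10] the plan of obtaining the $t_n$ by one-step completeness, their compatibility by separation, and $t$ by weak preservation. Translating one-step formulas into formulas is a standard device from weak completeness proofs [8, 9].

The sketch in [10] passes through a satisfiability statement over the infinite algebra of all sets $\hat\phi$. It then uses the sets $S_n$ of maximally consistent subsets of fragments bounded in modal depth, operators and atoms. To complete that sketch one has to check that

- the $S_n$ are finite, and all their subsets are definable;
- the restriction maps are surjective and have inverse limit $S$;
- consistency passes from $\Gamma$ to the one-step logic over $S$, and from there to the one-step logics over the $S_n$.

In the proof above, Lemma 2.2 and the single consistency check in Step 1 take the place of all this. The cochain does not depend on the logic, and one-step formulas occur only over finite sets.

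The idea behind Lemma 2.2 is classical. It is the retraction of Cantor space onto a nonempty closed subset [6, Prop. 2.8] or, dually, the projectivity of countable Boolean algebras [4]. We are not aware of an earlier use of it for this theorem.

**Remark 2.6.** Kurz and Rosický [7] derive strong completeness from a Jónsson–Tarski representation theorem, for functors that preserve finite sets and weakly preserve cofiltered limits. Dahlqvist [3] develops this algebraic approach further. Theorem 2.3, like [10], allows the sets $T2^n$ to be infinite. Bergfeld and Venema [1] prove strong completeness for Moss' logic under conditions on the functor. Hansen and Poiger [5] carry the method of finite approximants over to many-valued dynamic logics.

**Remark 2.7.** Restricting to the Cantor limit simplifies the hypothesis on $T$ but admits no new functors. To see this, let $(X_n)$ be a surjective $\omega$-cochain of nonempty finite sets; the empty case is trivial. There are $k_0<k_1<\cdots$ and maps $e_n:X_n\to2^{k_n}$ and $r_n:2^{k_n}\to X_n$ that commute with the projections and satisfy $r_ne_n=\mathrm{id}$.

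Indeed, start with any injection $e_0$ and a left inverse $r_0$. Form $e_{n+1}(x)$ by appending to $e_n(p_n(x))$ a fixed-length code for $x$. Let $r_{n+1}(wu)$ be the element of $p_n^{-1}[\{r_n(w)\}]$ with code $u$ if there is one, and any element of that set otherwise.

If $(t_n)$ is compatible, then the $Te_n(t_n)$ extend by projection to a compatible family over all $2^k$. If $t\in T2^\omega$ induces this family and $r:2^\omega\to\varprojlim X_n$ is the map determined by the $r_n$, then $Tr(t)$ induces $(t_n)$.

Truth tables also give a converse to Corollary 2.4.

**Proposition 2.8.** *Let $P$ be infinite, and let $\mathcal L$ be a separating and strongly complete rank-1 logic. Then $T$ weakly preserves the Cantor limit.*

*Proof.* Choose distinct atoms $q_0,q_1,\dots$, and define $B^\circ$ like $B^*$ with $q_i$ in place of $\phi_i$. Let $(t_n)$ be a compatible family. For every $n$, every $L$ and every tuple $\vec B$ of subsets of $2^n$, let $\Psi$ contain $L(\vec B^{\,\circ})$ if $t_n\in[\![L]\!](\vec B)$, and its negation otherwise.

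Consider the model on $2^m$ with constant transition $t_m$ and $V(q_i)=\{w\mid w_i=1\}$ for $i<m$. By naturality and compatibility, it satisfies the members of $\Psi$ that come from levels $n\le m$. So $\Psi$ is consistent by soundness, and holds at a state $c$ of some model $(C,\gamma,V)$.

Define $v:C\to2^\omega$ by $v(d)_i=1$ iff $d\in V(q_i)$, and put $t=Tv(\gamma(c))$. Since $[\![B^\circ]\!]=(\pi_nv)^{-1}[B]$ for $B\subseteq 2^n$,
$$T\pi_n(t)\in[\![L]\!](\vec B)\iff c\models L(\vec B^{\,\circ})\iff t_n\in[\![L]\!](\vec B).$$
Separation gives $T\pi_n(t)=t_n$. ∎

## 3. Examples

We illustrate the criterion in the basic case and then show that none of the limit condition, separation and countability can be omitted. Throughout, $P$ is infinite, the axioms are those of $K$, namely $\Box\top$ and $\Box(p\to q)\to(\Box p\to\Box q)$, and $\Diamond=\neg\Box\neg$.

**Example 3.1 (Kripke semantics, after [10]).** Take $T=\mathcal P$ and $[\![\Box]\!](B)=\{Y\mid Y\subseteq B\}$. Separation holds because $x\notin Y$ iff $Y\in[\![\Box]\!](X\setminus\{x\})$.

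For finite $X$, the formula $\Box B\leftrightarrow\bigwedge_{x\notin B}\Box(X\setminus\{x\})$ is one-step derivable. So a maximal one-step consistent set $\Phi$ is satisfied by $\{x\mid\Box(X\setminus\{x\})\notin\Phi\}$.

A compatible family $Y_n\subseteq2^n$ is a binary tree without leaves, and its set of infinite branches induces it. Theorem 2.3 therefore applies, with any choice of frame conditions.

**Example 3.2 (Failure of the limit condition).** For the finite powerset functor, all hypotheses except the limit condition hold as before. The compatible family $Y_n=2^n$ is induced by no finite set. Strong completeness fails, since the $K$-consistent set
$$\Psi_\infty=\Big\{\Diamond\big(q_i\wedge\textstyle\bigwedge_{j<i}\neg q_j\big)\ \Big|\ i\in\mathbb N\Big\}$$
demands infinitely many successors.

**Example 3.3 (Failure without separation).** Let $TX=\{(k,Y)\mid k\in\mathbb N,\ Y\subseteq X,\ |Y|\le k\}$ with $Tf(k,Y)=(k,f[Y])$, and interpret $\Box$ on $Y$ as before. Strong one-step completeness over finite $X$ follows by taking $k=|X|$.

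In a compatible family the bound $k$ is constant. The associated tree then has at most $k$ infinite branches, so $T$ weakly preserves the Cantor limit. Only separation fails, and $\Psi_\infty$ is again unsatisfiable.

**Example 3.4 (Failure for uncountably many operators).** Let $I$ be uncountable, and let $TX$ consist of the pairs $(Y,J)$ with $Y\subseteq X$ countable and $J\subseteq I$, where $Tf(Y,J)=(f[Y],J)$. Interpret $\Box$ on $Y$, and add nullary operators $c_i$, for $i\in I$, with $[\![c_i]\!]=\{(Y,J)\mid i\in J\}$.

Separation and strong one-step completeness over finite sets follow as in Example 3.1, taking $J=\{i\mid c_i\in\Phi\}$. The Cantor limit is weakly preserved because one branch through each node of a tree suffices. However, the set
$$\{\Diamond c_i\mid i\in I\}\cup\{\Box\neg(c_i\wedge c_j)\mid i\ne j\}$$
is finitely satisfiable, hence consistent, and demands uncountably many successors.

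## 4. Conclusion

The quasi-canonical model theorem of Schröder and Pattinson follows, with arbitrary frame conditions, from truth tables and the Lindenbaum construction. The proof uses a single inverse limit, which is the same for all logics. For a separating rank-1 logic with countably many operators and infinitely many atoms that is strongly one-step complete over finite sets, the following are equivalent:

- $T$ weakly preserves the Cantor limit;
- the logic has a quasi-canonical model;
- the logic is strongly complete.

As in [10], whether the coalgebra underlying a quasi-canonical model validates the frame conditions under all valuations is a separate question, which depends on the choice of $t$ in Step 2.
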